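\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\n}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\sh}{{\mathcal S}}
\newcommand{\tngt}{{\mathcal T}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Multiplicative functional via a change of clock]
{Multiplicative functional for reflected Brownian motion via a change of clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

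\begin{abstract}
We give a short proof of the theorem of Burdzy and Lee that
semi-discrete products of tangent projections and exponentials of the
shape operator, taken along reflected Brownian motion in a $C^2$
domain, converge to a linear map of rank $n-1$. After an explicit
change of clock, the process is H\"older continuous of order $4/7$ on
its set of boundary times. The rest of the argument is deterministic,
apart from one application of the Markov property.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a simple proof of the main theorem of Burdzy and Lee
\cite[Theorem 3.2]{BL}. We describe the theorem and the method first,
and then relate them to earlier work. Statements of \cite{BL} are
numbered as in the arXiv version.

Let $X$ be reflected Brownian motion in a bounded $C^2$ domain
$D\subset\R^n$. Follow a vector along the path of $X$ until the
boundary local time reaches $r$. Whenever $X$ completes an excursion
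whose endpoints are at least $\eps$ apart, project the vector onto the
tangent space at the landing point. Between two projections, let it
evolve on the local time scale according to the shape operator at the
latest landing point. This defines a linear map $\A_{r,\eps}$. The
theorem says that, almost surely, $\A_{r,\eps}$ converges as $\eps\to0$,
locally uniformly in $r$, and that the limit has rank $n-1$ under a mild
assumption on $D$. Burdzy \cite{B} used the limit to describe the
derivative of the reflected flow in its starting point.

The proof in \cite{BL} compares the products on successive dyadic
scales of $\eps$. It relies on the exit system formula, two-sided bounds
for excursion laws, and moment and tail estimates for the number of
excursions and the oscillations between them. We replace this analysis
by one observation. Let $\varphi$ be a defining function of $D$.
It\^o's formula shows that the clock
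\[
\tau_t=\int_0^t\varphi(X_u)^{-1/2}\,du
\]
is finite. The clock runs fast near the boundary, and as a result $X$,
restricted to its boundary times, is H\"older continuous in $\tau$ with
an exponent greater than $1/2$. For any path with this property the
products converge, as one sees by deleting projections one at a time.
Thus the theorem can be proved path by path from a deterministic
statement. The deterministic theory in \cite{BL} had this aim, but it
requires bounded variation and does not apply to $X$.

We continue with the related literature. Versions of the multiplicative
functional go back to Airault \cite{A} and to Ikeda and Watanabe
\cite{IW}; see also Hsu \cite{H} and Andres \cite{An}. Arnaudon and Li
\cite{AL} work on smooth manifolds and obtain the functional as a limit,
uniform in probability, by projecting at the ends of excursions of long
duration. Okazaki \cite{O} constructs transport with projected jumps
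along c\`adl\`ag semimartingales. The boundary trace of $X$ is known to
resemble a Cauchy process \cite{BCR}, which explains why an exponent
above $1/2$ should be available.

The deterministic ideas that we use are not new. Successive deletion of
partition points is due to Young \cite{Y}, and it has multiplicative
forms in \cite{Ly,FPM}. Product integrals for paths of finite
$p$-variation, $p<2$, are treated in \cite{DN}, and products of
projections along such paths in \cite[Section 7]{HS}. Two geometric
observations are taken from \cite{BL}: a projection placed between two
nearby projections has an effect of second order, and so does a
projection on the length of a nearly tangent vector. We prove what we
need of all this. Apart from the existence of $X$ and textbook calculus,
the only result that we quote is the absolute continuity of harmonic
measure.

\section{Deterministic products}\label{sec:det}

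\subsection{Geometric Preliminaries}

Let $M\subset\R^n$ be a compact $C^2$ hypersurface with a continuous
unit normal field $\n$. The orthogonal projection onto the tangent space
$\tngt_xM$ and the shape operator are given by
\[
\pi_x\bz=\bz-\ip{\bz}{\n(x)}\n(x),\qquad
\sh(x)\bz=-\prt_{\pi_x\bz}\n(x),\qquad \bz\in\R^n.
\]
Since $\n$ is $C^1$ and $M$ is compact, $\n$ and $\pi$ are Lipschitz on
$M$, and $\sh$ is continuous. We write $\|\cdot\|$ for the operator norm
and put $K=\max_M\|\sh\|$.

\begin{lemma}\label{lem:geom}
Let $x,y\in M$, $l\ge0$ and $\bz\in\tngt_xM$. Then
$e^{l\sh(x)}\bz\in\tngt_xM$, and
\[
|e^{l\sh(x)}\bz|\ge e^{-Kl}|\bz|,\qquad
|\pi_y\bz|\ge|\ip{\n(x)}{\n(y)}|\,|\bz|.
\]
\end{lemma}

\begin{proof}
The first two claims hold because $\sh(x)$ takes values in $\tngt_xM$
and $\|e^{-l\sh(x)}\|\le e^{Kl}$. For the third,
\[
|\pi_y\bz|^2=|\bz|^2-\ip{\bz}{\pi_x\n(y)}^2
\ge\bigl(1-|\pi_x\n(y)|^2\bigr)|\bz|^2
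=\ip{\n(x)}{\n(y)}^2|\bz|^2.\qedhere
\]
\end{proof}

\subsection{Analytic Preliminaries}

Given matrices $p_u$ indexed by real numbers and a finite set
$F=\{u_1<\dots<u_k\}$ of indices, we write
$\Pi(F)=p_{u_k}\cdots p_{u_1}$, with $\Pi(\emptyset)=\Id$. The next
lemma is Young's deletion argument for such products.

\begin{lemma}\label{lem:delete}
Let $\beta>1/2$, $N\ge1$ and $V\ge0$. Let $Q\subset\R$ be finite and
nonempty, let $\tau\colon Q\to[0,V]$ be nondecreasing, and let $p_u$,
$u\in Q$, be matrices with $p_u^2=p_u$. Assume that
\begin{equation}\label{eq:hyp}
\|\Pi(F)\|\le N,\qquad \|p_t-p_s\|\le N(\tau_t-\tau_s)^\beta
\end{equation}
for all $F\subset Q$ and all $s\le t$ in $Q$. Let $P\subset Q$ and
$h\ge0$ be such that for every $u\in Q$ there is $s\in P$ with $s\le u$
and $\tau_u-\tau_s\le h$. Then
\[
\|\Pi(Q)-\Pi(P)\|\le\eta(h):=
N^2h^\beta+2N^5\sum_{k\ge1}\min(h,2V/k)^\beta\,(2V/k)^\beta.
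\]
Moreover, $\eta(h)\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Put $P^*=P\cup\{\max Q\}$ and note that $\min Q\in P$. We pass from $Q$
to $P^*$ by deleting one point at a time. Suppose that the current set
has $k\ge1$ points outside $P^*$. Each such point $u$ has neighbors
$u^-<u<u^+$ in the current set. The $k$ numbers $\tau_{u^+}-\tau_{u^-}$
have sum at most $2V$, so we can choose $u$ with
$\tau_{u^+}-\tau_{u^-}\le2V/k$. The current set contains $P$ and
$u\notin P$, so also $\tau_u-\tau_{u^-}\le h$. Since $p_u^2=p_u$,
\[
p_{u^+}p_{u^-}-p_{u^+}p_up_{u^-}
=(p_{u^+}-p_u)(\Id-p_u)(p_{u^-}-p_u).
\]
Here $\|\Id-p_u\|\le2N$, and the products standing to the left of
$p_{u^+}$ and to the right of $p_{u^-}$ have norm at most $N$. Deleting
$u$ therefore changes the whole product by at most
$2N^5\min(h,2V/k)^\beta(2V/k)^\beta$. We sum over $k$ and add the norm of
\[
\Pi(P^*)-\Pi(P)=(p_{\max Q}-p_{\max P})\Pi(P),
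\]
which is at most $N^2h^\beta$. This proves the bound. The last claim
follows by dominated convergence, because $\sum k^{-2\beta}<\infty$.
\end{proof}

\subsection{A Convergence Theorem}

Let $Z\subset\R$ be compact, with least element $t_0$ and greatest
element $T$. A \emph{gap} of $Z$ is a bounded component $(g,d)$ of
$\R\setminus Z$. Let $L,\tau\colon[t_0,T]\to[0,\infty)$ be continuous
and nondecreasing, with $L_{t_0}=0$ and $L$ constant on every gap. Let
$\gamma\colon Z\to M$, and assume that for some $H<\infty$ and
$\beta>1/2$,
\begin{equation}\label{eq:holder}
|\gamma_t-\gamma_s|+L_t-L_s\le H(\tau_t-\tau_s)^\beta,
\qquad s,t\in Z,\ s\le t.
\end{equation}
In particular $\gamma$ is continuous. We abbreviate $\n(\gamma_t)$,
$\pi_{\gamma_t}$ and $\sh(\gamma_t)$ to $\n_t$, $\pi_t$ and $\sh_t$.

A \emph{partition} is a finite set $P\subset Z$ containing $t_0$. We
define
\[
P^t=P\cap[t_0,t],\qquad \lfloor t\rfloor_P=\max P^t,\qquad
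|P|=\sup_{t\in Z}\bigl(t-\lfloor t\rfloor_P\bigr).
\]
The supremum is over $Z$ only, so the mesh $|P|$ can be made arbitrarily
small even when $Z$ has gaps. For $t\in Z$, write
$P^t=\{u_0<\dots<u_m\}$ and $u_{m+1}=t$, and put
\begin{equation}\label{eq:prod}
A_t(P)=e^{(L_{u_{m+1}}-L_{u_m})\sh_{u_m}}\pi_{u_m}\cdots
e^{(L_{u_1}-L_{u_0})\sh_{u_0}}\pi_{u_0}.
\end{equation}

\begin{theorem}\label{thm:det}
As $|P|\to0$, the maps $A_t(P)$ converge to a limit $A_t$, uniformly in
$t\in Z$. If $\ip{\n_g}{\n_d}\ne0$ for every gap $(g,d)$, then $A_t$ has
rank $n-1$ for every $t\in Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: removing the exponentials.}
The measure $dL$ has no atoms and is carried by $Z$. Let $\Phi$ be the
continuous solution of the linear matrix equation
\[
\Phi_t=\Id+\int_{t_0}^t\sh_u\Phi_u\,dL_u.
\]
It is invertible, its inverse being the solution of
$d\Psi=-\Psi\sh\,dL$ with $\Psi_{t_0}=\Id$. Gronwall's inequality gives,
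for $s,t$ in either order,
\begin{equation}\label{eq:phi}
\|\Phi_t\Phi_s^{-1}\|\le e^{K|L_t-L_s|},\qquad
\|\Phi_t\Phi_s^{-1}-\Id\|\le e^{K|L_t-L_s|}-1.
\end{equation}
For $t\in Z$ put $p_t=\Phi_t^{-1}\pi_t\Phi_t$, so that $p_t^2=p_t$. In
the notation of \eqref{eq:prod},
\begin{equation}\label{eq:conj}
\Phi_t\,\Pi(P^t)=(\Phi_{u_{m+1}}\Phi_{u_m}^{-1})\pi_{u_m}\cdots
(\Phi_{u_1}\Phi_{u_0}^{-1})\pi_{u_0}.
\end{equation}
For $a\le b$ in $Z$, differentiating
$u\mapsto e^{(L_b-L_u)\sh_a}\Phi_u\Phi_a^{-1}$ yields
\[
\Phi_b\Phi_a^{-1}-e^{(L_b-L_a)\sh_a}
=\int_a^be^{(L_b-L_u)\sh_a}(\sh_u-\sh_a)\Phi_u\Phi_a^{-1}\,dL_u.
\]
The norm of this is at most
$e^{K(L_b-L_a)}\int_a^b\|\sh_u-\sh_a\|\,dL_u$, and each of the two terms
on the left has norm at most $e^{K(L_b-L_a)}$. Changing \eqref{eq:prod}
into \eqref{eq:conj} one factor at a time, we obtain
\begin{equation}\label{eq:compare}
\|A_t(P)-\Phi_t\,\Pi(P^t)\|\le
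e^{KL_T}L_T\,\sup_{u\in Z}\|\sh_u-\sh_{\lfloor u\rfloor_P}\|.
\end{equation}
The right side tends to $0$ with $|P|$, because $u\mapsto\sh_u$ is
uniformly continuous on $Z$.

\smallskip
\emph{Step 2: convergence.}
We check \eqref{eq:hyp}, with one constant $N$ for all finite
$Q\subset Z$. For $F=\{s_1<\dots<s_k\}\subset Z$,
\[
\Pi(F)=\Phi_{s_k}^{-1}\pi_{s_k}(\Phi_{s_k}\Phi_{s_{k-1}}^{-1})\pi_{s_{k-1}}
\cdots(\Phi_{s_2}\Phi_{s_1}^{-1})\pi_{s_1}\Phi_{s_1},
\]
so $\|\Pi(F)\|\le e^{2KL_T}$ by \eqref{eq:phi}. Again by \eqref{eq:phi},
$\Phi$ and $\Phi^{-1}$ are bounded, and their increments are at most a
constant times those of $L$. Since $\pi$ is Lipschitz on $M$, the second
condition in \eqref{eq:hyp} follows from \eqref{eq:holder}.

Let $P$ and $\widetilde P$ be partitions of mesh at most $\delta$, and
let $h=\sup\{\tau_t-\tau_s:0\le t-s\le\delta\}$. We use Lemma
\ref{lem:delete}, with $V=\tau_T$, to compare each of $P^t$ and
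$\widetilde P^t$ with their union. This gives
$\|\Pi(P^t)-\Pi(\widetilde P^t)\|\le2\eta(h)$ for all $t\in Z$. As
$\delta\to0$ we have $h\to0$, so $\Pi(P^t)$ converges uniformly in $t$.
By \eqref{eq:compare}, so does $A_t(P)$.

\smallskip
\emph{Step 3: rank.}
We claim that there is $c>0$ such that $|\ip{\n_a}{\n_b}|\ge c$ whenever
$a<b$ are consecutive points of a partition of sufficiently small mesh.
Otherwise there are partitions $P_j$ with $|P_j|\to0$ and consecutive
points $a_j<b_j$ of $P_j$ with $\ip{\n_{a_j}}{\n_{b_j}}\to0$. Along a
subsequence, $a_j\to g\in Z$ and $b_j\to d\in Z$. Then
$\ip{\n_g}{\n_d}=0$, so $g<d$. A point $u\in Z\cap(g,d)$ would give
$|P_j|\ge u-a_j\to u-g>0$, which is impossible. Thus $(g,d)$ is a gap,
contrary to the hypothesis. This proves the claim.

For such consecutive points $a<b$, the inequality
$\log y\ge-(1-y)/c$, valid for $c\le y\le1$, and \eqref{eq:holder} give
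\[
\log|\ip{\n_a}{\n_b}|\ge-\frac{1-\ip{\n_a}{\n_b}}{c}
=-\frac{|\n_b-\n_a|^2}{2c}\ge-C(\tau_b-\tau_a)^{2\beta},
\]
where $C$ does not depend on the partition. Since $2\beta>1$, Lemma
\ref{lem:geom} shows that for $\bz\perp\n_{t_0}$ and small $|P|$,
\[
|A_t(P)\bz|\ge e^{-KL_T}\,|\bz|\prod_{k=1}^m|\ip{\n_{u_{k-1}}}{\n_{u_k}}|
\ge\exp\bigl(-KL_T-C\tau_T^{2\beta}\bigr)|\bz|.
\]
This bound passes to $A_t$, and so does the identity
$A_t(P)\n_{t_0}=0$. Hence the kernel of $A_t$ is the line spanned by
$\n_{t_0}$.
\end{proof}

\section{Multiplicative functional for reflected Brownian motion}
\label{sec:rbm}

Let $D\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^2$
boundary. We take $M=\prt D$, with $\n$ pointing inward. Let $B$ be a
standard Brownian motion in $\R^n$ with filtration $(\F_t)$, and let
$x_*\in\overline D$. By \cite{LS}, there is a unique continuous adapted
pair $(X,L)$ such that $X$ stays in $\overline D$, $L$ is nondecreasing
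with $L_0=0$, the measure $dL$ is carried by
$Z=\{t\ge0:X_t\in\prt D\}$, and
\begin{equation}\label{eq:sk}
X_t=x_*+B_t+\int_0^t\n(X_s)\,dL_s,\qquad t\ge0.
\end{equation}
Since $|B_t|\le\operatorname{diam}D+L_t$, almost surely $L_t\to\infty$.
Hence $Z$ is unbounded, and $t_0=\min Z$ and
$\sigma_r=\inf\{t\ge0:L_t\ge r\}$ are finite.

The excursions of $X$ from $\prt D$ are its restrictions to the gaps of
$Z$. Given $r\ge0$ and $\eps>0$, let $(g_1,d_1),\dots,(g_m,d_m)$ be the
gaps with $g_k\le\sigma_r$ and $|X_{d_k}-X_{g_k}|\ge\eps$, in increasing
order. There are finitely many, by the continuity of $X$. Put
$x_0=X_{t_0}$, $\ell_0=0$ and $\ell_{m+1}=r$, and put $x_k=X_{d_k}$ and
$\ell_k=L_{g_k}$ for $1\le k\le m$. The approximations of \cite{BL} are
\begin{equation}\label{eq:Areps}
\A_{r,\eps}=e^{(\ell_{m+1}-\ell_m)\sh(x_m)}\pi_{x_m}\cdots
e^{(\ell_1-\ell_0)\sh(x_0)}\pi_{x_0}.
\end{equation}

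\begin{assumption}\label{ass}
For each $x\in\prt D$, the set
$\{y\in\prt D:\ip{\n(x)}{\n(y)}=0\}$ is null for surface measure.
\end{assumption}

\begin{theorem}\label{thm:main}
Almost surely, $\A_{r,\eps}$ converges in operator norm to a linear map
$\A_r$ as $\eps\to0$, uniformly for $r$ in compact subsets of
$[0,\infty)$. If Assumption \ref{ass} holds, then almost surely $\A_r$
has rank $n-1$ for every $r\ge0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.2]{BL}. In particular
$\A_{r,\eps}\bv_0\to\A_r\bv_0$ uniformly on compact sets, for all
$\bv_0\in\R^n$ outside a single null event. The argument in \cite{BL}
uses a Lipschitz bound for $\sh$. We use only its continuity, which is
what a $C^2$ boundary provides.
\end{remark}

\begin{remark}
The limit in Theorem \ref{thm:det} does not depend on the partitions.
The proof below therefore gives the same $\A_r$ if excursions are
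selected by duration or by diameter, rather than by the distance between
their endpoints.
\end{remark}

Two lemmas will allow us to apply Theorem \ref{thm:det}. Fix
$\varphi\in C^2(\R^n)$ such that $\varphi>0$ in $D$, while $\varphi=0$
and $\ip{\nabla\varphi}{\n}\ge1$ on $\prt D$. To obtain one, represent
$D$ near each boundary point as $\{y_n>f(y_1,\dots,y_{n-1})\}$ in
orthonormal coordinates, and use a partition of unity to patch the
functions $y_n-f$ with the constant $1$ on $D$. With the convention
$0^{-1/2}=\infty$, let
\[
Y_t=\varphi(X_t),\qquad \tau_t=\int_0^tY_u^{-1/2}\,du.
\]

\begin{lemma}\label{lem:clock}
Almost surely, for every $T<\infty$ we have $\tau_T<\infty$, and there
is $H<\infty$ such that
\[
|X_t-X_s|+L_t-L_s\le H(\tau_t-\tau_s)^{4/7},
\qquad s,t\in Z\cap[0,T],\ s\le t.
\]
In particular, $\tau$ is continuous and $Z$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
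It suffices to consider a fixed integer $T$. By It\^o's formula,
\begin{equation}\label{eq:ito}
dY_t=dW_t+\ip{\nabla\varphi}{\n}(X_t)\,dL_t,
\end{equation}
where $W_t=\int_0^t\ip{\nabla\varphi(X_u)}{dB_u}
+\frac12\int_0^t\Delta\varphi(X_u)\,du$ has bounded integrands. Let
$0<\delta\le1$. We apply It\^o's formula to $(Y+\delta)^{3/2}$ and drop
the initial value and the $dL$ term, both of which are nonnegative:
\[
\frac38\int_0^T(Y_u+\delta)^{-1/2}|\nabla\varphi(X_u)|^2\,du
\le(Y_T+\delta)^{3/2}-\frac32\int_0^T(Y_u+\delta)^{1/2}\,dW_u.
\]
As $Y$ is bounded, the expectation of the right side is bounded
uniformly in $\delta$. By monotone convergence,
$\int_0^TY_u^{-1/2}|\nabla\varphi(X_u)|^2du<\infty$ a.s. The set
$\{x\in\overline D:|\nabla\varphi(x)|\le1/2\}$ is a compact subset of
$D$, so $\varphi^{-1/2}$ is bounded on it. Hence $\tau_T<\infty$ a.s.

The Burkholder--Davis--Gundy inequality gives
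$\bE|W_t-W_s|^q\le C_{q,T}|t-s|^{q/2}$ on $[0,T]$ for every $q\ge2$. By
Kolmogorov's criterion, $W$, like $B$, is a.s.\ H\"older continuous of
order $4/9$ on $[0,T]$. For $s\le t$ in $Z$ we have $Y_s=Y_t=0$, so
\eqref{eq:ito} gives $L_t-L_s\le|W_t-W_s|$. The increment of $L$ over an
arbitrary interval $[s,t]$ is either zero or equal to its increment
between the first and last points of $Z\cap[s,t]$. Thus $L$ is H\"older
continuous of order $4/9$ as well. By \eqref{eq:sk}, there is a random
$H_0\in(0,\infty)$ such that
\[
|X_t-X_s|+L_t-L_s+|Y_t-Y_s|\le H_0(t-s)^{4/9},\qquad0\le s\le t\le T.
\]
If $s\in Z$, then $Y_u\le H_0(t-s)^{4/9}$ for all $u\in[s,t]$, and so
\[
\tau_t-\tau_s\ge H_0^{-1/2}(t-s)^{7/9}.
\]
The last two displays give the result with $H=H_0^{9/7}$.
\end{proof}

For the second lemma, recall that Brownian motion started at a point of
a bounded $C^2$ domain has an exit distribution which is absolutely
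continuous with respect to surface measure. This classical fact holds
even for Lipschitz domains \cite{D}.

\begin{lemma}\label{lem:ends}
Almost surely, $X_g\ne X_d$ for every gap $(g,d)$ of $Z$. Under
Assumption \ref{ass}, almost surely $\ip{\n(X_g)}{\n(X_d)}\ne0$ for
every gap.
\end{lemma}

\begin{proof}
Every gap contains a rational number, so it suffices to consider the gap
$(g,d)$ containing a fixed $q>0$, on the event
$\{t_0<q,\ X_q\in D\}\in\F_q$. The point $X_g$ is $\F_q$-measurable, and
$X_t=X_q+B_t-B_q$ for $q\le t\le d$. Conditionally on $\F_q$, therefore,
$X_d$ has the exit distribution of Brownian motion started at $X_q$.
This distribution does not charge the point $X_g$. Under Assumption
\ref{ass}, it does not charge $\{y:\ip{\n(X_g)}{\n(y)}=0\}$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a path for which $L_t\to\infty$ and the conclusions of Lemmas
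\ref{lem:clock} and \ref{lem:ends} hold. Let
$\rho_r=\inf\{t\in Z:t>\sigma_r\}$. Then $\rho_r\in Z$ and
$L_{\rho_r}=r$, and a gap $(g,d)$ satisfies $g\le\sigma_r$ if and only
if $d\le\rho_r$. Fix $R<\infty$ and put $T=\rho_R$. By Lemma
\ref{lem:clock}, condition \eqref{eq:holder} holds on $Z\cap[0,T]$ with
$\gamma=X$ and $\beta=4/7$.

Let $P_\eps$ consist of $t_0$ and the right endpoints $d\le T$ of the
gaps $(g,d)$ with $|X_d-X_g|\ge\eps$. Since $L_g=L_d$ for every gap, a
comparison of \eqref{eq:prod} and \eqref{eq:Areps} shows that
\[
\A_{r,\eps}=A_{\rho_r}(P_\eps),\qquad0\le r\le R.
\]

It remains to check that $|P_\eps|\to0$. Let $\delta>0$. As $Z$ has
empty interior, there is a finite set $F\subset(-\infty,T)\setminus Z$
that meets $(u-\delta,u)$ for every $u\in[0,T]$. For $q\in F$, the first
point of $Z$ after $q$ is either $t_0$ or the right endpoint of a gap.
By Lemma \ref{lem:ends}, these finitely many points all belong to
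$P_\eps$ once $\eps$ is small. For such $\eps$ and any
$u\in Z\cap[0,T]$, the set $P_\eps$ meets $(u-\delta,u]$. Hence
$|P_\eps|\le\delta$.

Theorem \ref{thm:det} now shows that $\A_{r,\eps}$ converges uniformly
in $r\in[0,R]$. Under Assumption \ref{ass}, Lemma \ref{lem:ends}
supplies the condition on gaps in that theorem, so the limit has rank
$n-1$ for all $r\in[0,R]$. Since $R$ was arbitrary, the proof is
complete.
\end{proof}

\end{document}
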